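# Superpotentials for cohomogeneity one Ricci solitons: a classification without the exponential ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. S. Wang classified the superpotentials of the cohomogeneity one steady Ricci soliton equations that are finite sums of exponentials. The classification assumes a compact symmetry group, a connected principal isotropy group and a nondegenerate scalar curvature function. We remove all three assumptions. We also replace the exponentials by arbitrary smooth homogeneous functions, and we prove a normal form valid for arbitrary real weights. For compact groups Wang's list remains complete, apart from flat orbits and summands on which nothing depends. For noncompact groups there are new superpotentials, and we list all possibilities. We also solve the non-steady problem for a still larger class of functions, and find non-steady superpotentials in dimension greater than two.

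## 1. Introduction

### Setting

Consider gradient Ricci solitons $\operatorname{Ric}+\operatorname{Hess}u=\frac\lambda2\hat g$ of the form
$$\hat g=dt^2+\sum_{i=1}^r X_i(t)^2\,Q|_{\mathfrak p_i},\qquad X_i=e^{y_i},\qquad u=u(t).$$
Here $\mathfrak p_1\oplus\dots\oplus\mathfrak p_r$ is the tangent space of the principal orbit $G/K$, and $Q$ is a background metric. Put $d_i=\dim\mathfrak p_i$, $d=(d_1,\dots,d_r)$ and $n=\sum d_i$. For $x,x'\in\mathbb R^r$ write
$$X^x=e^{x\cdot y},\qquad \langle x,x'\rangle=\sum_i\frac{x_ix_i'}{d_i},\qquad s(x)=\sum_ix_i=\langle d,x\rangle .$$
Let $\nabla F=(\partial F/\partial y_i)_i$ and $\partial_vF=\langle v,\nabla F\rangle$. Norms and orthogonality refer to $\langle\, ,\rangle$. Distances in $y$-space refer to the dual metric $\sum d_i\,dy_i^2$.

The scalar curvature of the orbit is a finite sum
$$S=\sum_{w\in\mathcal W}A_wX^{2w},\qquad A_w\ne0,\quad s(w)=-1. \tag{1}$$
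If $G$ is compact, or merely unimodular, each weight $w$ is of **type I** ($-e_i$), **type II** ($e_k-e_i-e_j$) or **type III** ($e_k-2e_i$), with distinct indices. See [6] and [2, Ch. 7].

Put $\tau=d\cdot y-u$ and use $(\tau,y)$ as coordinates. A **superpotential** is a real solution on $\mathbb R^{1+r}$ of
$$f_\tau^2-|\nabla f|^2=e^{2\tau}(E+\lambda u+S). \tag{2}$$
We ignore additive constants in $f$.

This is the Hamilton–Jacobi equation of [3, 7]. In those papers $q_i=2y_i$, the superpotential is $2f$, and our $E$ is written $E-\lambda(n+1)$. Differentiating (2) shows that solutions of
$$\dot\tau=e^{-\tau}f_\tau,\qquad d_i\dot y_i=-e^{-\tau}f_{y_i} \tag{3}$$
satisfy
$$\ddot y_i+\dot\tau\dot y_i=-\frac{S_{y_i}}{2d_i}-\frac\lambda2,\qquad \ddot\tau=-\sum d_i\dot y_i^2-\frac\lambda2 .$$
These are the diagonal components of the soliton equation.

### Previous results

Dancer and M. Wang [4] classified exponential superpotentials of the Ricci-flat equations, under suitable hypotheses, using convex polytopes. Betancourt de la Parra, Dancer and M. Wang [3] introduced (2), found the first examples, and proved a nonexistence result.

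The best classification I know of is Q. S. Wang's [7]. It assumes $\lambda=0$, $E\neq0$, pairwise inequivalent irreducible summands, and the following:

* (a) $f$ is a finite sum of exponentials with constant coefficients;
* (b) $G$ is compact;
* (c) $K$ is connected;
* (d) every coordinate occurs in some weight, apart from the case $n=1$.

Its conclusion is that, besides the circle, only the four configurations in Corollary C below occur. Under (b)–(d), Wang also shows that for $n>1$ no superpotential has nonconstant polynomial coefficients, whatever the value of $\lambda$.

### New results

Let $D=\sum\partial/\partial y_i$, the generator of rescalings of the orbit. A smooth function $\phi(y)$ has **degree** $k\in\mathbb R$ if $(D-k)^j\phi=0$ for some $j$. Every smooth homogeneous function of $X_1,\dots,X_r>0$ has a degree. A polynomial in $y$ times $X^x$ has degree $s(x)$.

Call $f$ **$u$-finite** if it is a finite sum of terms $u^je^{-au}\phi(y)$, with $j\ge0$ an integer, $a\in\mathbb R$ and $\phi$ smooth. Equivalently, it is a finite sum of terms $\tau^je^{a\tau}\phi(y)$. Say that $f$ has **finite type** if each $\phi$ can be chosen to have a degree. Finite type includes every ansatz considered for superpotentials in [7], and it allows arbitrary smooth functions of the ratios $X_i/X_j$ as coefficients.

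**Theorem A (normal form).** *Let $\lambda=0$ and $E\ne0$. Let $S\neq0$ be any function of the form (1), with arbitrary real weights. The superpotentials of finite type are exactly the functions $f=e^\tau F$, where $F$ and $S$ are as in one of the following cases. Throughout, $|v|=|p|=1$, $s(p)=-2$, and $\Psi$ is smooth with $\partial_v\Psi=0$.*

**(N0)** *$F=\alpha+\gamma X^p$, where $\alpha^2=E$ and $S=2\alpha\gamma X^p$.*

**(N1)** *$F=\alpha X^v+\beta X^{-v}+X^v\Psi$, where $4\alpha\beta=E$, $s(v)=1$, $\Psi$ has degree $-2$, and*
$$S=4\beta\Psi-X^{2v}|\nabla\Psi|^2 .$$

**(N2)** *$F=\alpha X^v(1+\Psi)+\beta X^{-v}(1-\Psi)+\gamma X^p$, where $4\alpha\beta=E$, $s(v)=0$ and $\Psi$ has degree $-1$. The last term may be absent. Put $c=\langle p,v\rangle$. If $\gamma\Psi\not\equiv0$, then $c=0$ and $\partial_p\Psi=\Psi$. Finally,*
$$S=-E\Psi^2-(\alpha X^v-\beta X^{-v})^2|\nabla\Psi|^2+2\gamma\big(\alpha(1-c)X^{p+v}+\beta(1+c)X^{p-v}\big). \tag{4}$$

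For $S=0$, all $u$-finite steady superpotentials are given by Proposition 4 and Lemma 2 below.

**Theorem B (complete list).** *Suppose in addition that all weights are of type I, II or III. Up to permuting the summands, $F$ is one of the following, with $4\alpha\beta=E$ in cases 2–8.*

1. *$F=\alpha+\gamma X^{2w}$, with $\alpha^2=E$, $\mathcal W=\{w\}$ and $|w|^2=\frac14$.*
2. *$F=\alpha X^{w-w'}+\beta X^{w'-w}+\gamma X^{w+w'}$, with $\mathcal W=\{w,w'\}$, $w\perp w'$ and $|w|^2+|w'|^2=1$.*
3. *$F=\alpha X_1+\beta X_1^{-1}+X_1\sum_{i=2}^kc_iX_i^{-2}$, with $d_1=1$, $k\ge2$ and $c_i\ne0$.*

*In the remaining cases*
$$F=\alpha X^v(1+\Psi)+\beta X^{-v}(1-\Psi)+\frac{\gamma}{X_1X_2},$$
*with the data below. Here $a\neq0$, and $\gamma=0$ except possibly in case 4. We put $\mu=\frac12(e_1-e_2+e_3-e_4)$.*

| Case | $(d_1,d_2,\dots)$ | $v$ | $\Psi$ |
|---|---|---|---|
| 4 | $(2,2,d_3)$ | $e_1-e_2$ | $aX_3/(X_1X_2)$ |
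| 5 | $(2,2,d_3)$ | $e_1-e_2$ | $a/X_3$ |
| 6 | $(2,1,1,1)$ | $e_1-\frac12(e_2+e_3)$ | $aX_4/(X_1\sqrt{X_2X_3})$ |
| 7 | $(1,1,1,1,1)$ | $\frac12(e_1+e_2-e_3-e_4)$ | $aX_5/\sqrt{X_1X_2X_3X_4}$ |
| 8 | $(1,1,1,1,1)$ | $\frac12(e_1+e_2-e_3-e_4)$ | $(aX^\mu+bX^{-\mu})/X_5$ |

*There may be further summands, on which neither $F$ nor $S$ depends. Conversely, each listed $F$ gives a superpotential for the function $S$ in Theorem A.*

**Corollary C (compact groups).** *Let $G$ be compact and $K$ any closed subgroup. Let the $\mathfrak p_i$ be irreducible and orthogonal for a bi-invariant $Q$. Suppose that $S\ne0$, $\lambda=0$ and $E\ne0$. Then every superpotential of finite type is one of the following:*

* *case 1 with $w=-e_1$ and $d_1=4$;*
* *case 2 with $w=-e_1$, $w'=-e_2$ and $d_1=d_2=2$;*
* *case 3 with $d_2,\dots,d_k$ even (the Bérard Bergery–Calabi ansatz);*
* *case 4 with $d_3=1$ and $\gamma\ne0$.*

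The first three are due to [3] and the fourth to [7]. So hypotheses (c) and (d) are unnecessary, and (a) follows from finite type.

**Theorem D (non-steady case).** *Let $\lambda\neq0$. Let $E$ be arbitrary, and let $S$ be of the form (1), possibly zero. The $u$-finite superpotentials are exactly the functions*
$$f=e^\tau\Big[\alpha\Big(u+1+\frac E\lambda\Big)X^v+\frac{\lambda}{4\alpha}X^{-v}\Big], \tag{5}$$
*where $\alpha\ne0$, $|v|=1$, $s(v)=-1$ and $S=-(n-1)\alpha^2X^{2v}$. For compact $G$ this forces $n=1$.*

Section 6 realises several of the new cases geometrically, including (5) with $n=9$. Like [7], we treat only diagonal metrics. We also exclude the level $\lambda=E=0$, which contains the Ricci-flat problem.

## 2. Two rigidity lemmas

Write
$$\mathcal B(f,g)=f_\tau g_\tau-\langle\nabla f,\nabla g\rangle,\qquad B(F,F')=FF'-\langle\nabla F,\nabla F'\rangle .$$
Then $\mathcal B(e^\tau F,e^\tau F')=e^{2\tau}B(F,F')$.

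The Riccati argument in the next proof is classical; compare [1].

**Lemma 1.** *A smooth function $\phi$ on $\mathbb R^{1+r}$ with $\mathcal B(\phi,\phi)=0$ has the form $U(\tau+v\cdot y)$ with $|v|=1$.*

*Proof.* Let $Y$ be the Lorentzian gradient of $\phi$, and let $H$ be its Hessian endomorphism. Differentiating the equation gives $HY=0$. So the integral curves of $Y$ are complete straight lines along which $Y$ is constant. Differentiating again gives $H'=-H^2$ along these lines.

Where $Y\ne0$, $H$ induces a symmetric endomorphism of the definite space $Y^\perp/\mathbb RY$. A nonzero eigenvalue would blow up in finite positive or negative time. Hence the Hessian vanishes on $Y^\perp\times Y^\perp$. Each component $\Omega$ of a level set in $\{d\phi\ne0\}$ is therefore an open subset of a hyperplane.

Locally, write the level $\{\phi=c\}$ as $\{\ell_c=0\}$, where $\ell_c$ is a nonconstant affine function depending smoothly on $c$. Differentiating $\ell_{\phi(x)}(x)=0$ gives $(\partial_c\ell_c)\,d\phi=-d\ell_c$ on that level. It follows that there is an affine function $\theta$ such that $\theta\,d\phi$ is a fixed nonzero covector on $\Omega$. Thus $d\phi\neq0$ on $\overline\Omega$, and $\Omega$ is the whole hyperplane.

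These hyperplanes are pairwise disjoint, hence parallel. So $d\phi$ is everywhere a multiple of one null covector. ∎

**Lemma 2.** *The smooth solutions of $B(F,F)=E$ on $\mathbb R^r$ are:*

* *$F=\alpha X^v$ with $|v|=1$, if $E=0$;*
* *$F=\alpha X^v+\beta X^{-v}$ with $|v|=1$ and $4\alpha\beta=E$, if $E<0$;*
* *$F=\pm\sqrt E\cosh\operatorname{dist}(\cdot,L)$ for an affine subspace $L$, if $E>0$.*

*Proof.* These functions are solutions. For the converse when $E=0$, apply Lemma 1 to $e^\tau F$. When $E<0$, write $F=\sqrt{-E}\sinh\zeta$. Then $|\nabla\zeta|=1$, and Lemma 1 applied to $\tau+\zeta$ shows that $\zeta$ is affine.

When $E>0$, write $F=\pm\sqrt E\cosh\rho$ with $\rho\ge0$, and let $L=\{\rho=0\}$. Then $\rho^2$ is smooth, and $|\nabla\rho|=1$ off $L$. The gradient lines of $\rho$ are straight. They exist for all forward time and reach $L$ in backward time $\rho$. Hence $\rho=\operatorname{dist}(\cdot,L)$.

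Every point outside $L$ thus lies on a ray $y_0+t\nu$ along which the distance to $L$ equals $t$ for all $t>0$. The union of the open balls with centre $y_0+t\nu$ and radius $t$ is a half-space that misses $L$. So $L$ is an intersection of closed half-spaces, and is convex.

At a point of $L$, the quadratic Taylor term of $\rho^2$ is the squared distance to the tangent cone of $L$. That cone is therefore a linear subspace. So $L$ has no relative boundary and is affine. ∎

## 3. The dependence on $u$

In this section $(E,\lambda)\neq(0,0)$, $f$ is a $u$-finite superpotential, and $R$ is the right side of (2).

For a unit vector $v$, put $z=v\cdot y$ and complete $z$ to orthonormal linear coordinates, so that $\partial_z=\partial_v$. Let $\mathcal N_v$ be the ring of smooth functions killed by some power of $N_v=\partial_\tau-\partial_v$. This ring is closed under differentiation, hence under $\mathcal B$. We use two facts.

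**(T1)** *If $U$ is analytic and nonconstant and $\mathcal B(U(\tau+z),g)\in\mathcal N_v$, then $g\in\mathcal N_v$.*

Indeed, this expression equals $U'(\tau+z)N_vg$. The first factor is killed by $N_v$ and is nonzero on a dense set.

**(T2)** *A finite sum $\sum_xP_x(\tau,y)e^{2\tau}X^x$, with polynomial coefficients and $P_0\ne0$, is not in $\mathcal N_v$. In particular $R\notin\mathcal N_v$.*

Indeed, $N_v$ acts separately on each coefficient. It acts on $P_0$ by the injective operator $2+N_v$.

**Lemma 3.** *The function $e^{-\tau}f$ is polynomial in $\tau$.*

*Proof.* Write $f=\sum_cf^c$, where $e^{-c\tau}f^c$ is polynomial in $\tau$. Discard $f^0$ if it is constant. Let $a$ and $b$ be the largest and smallest indices that occur. Since $R\ne0$, we have $b\le1\le a$.

Suppose $a>1$. Then $\mathcal B(f^a,f^a)=0$, so $f^a=U(\tau+v\cdot y)$ by Lemma 1. Setting $y=0$ shows that $U(\xi)$ is $e^{a\xi}$ times a polynomial.

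For $2-a<c<a$, the $e^{(a+c)\tau}$ part of (2) reads
$$2\mathcal B(f^a,f^c)=-\sum_{\substack{c'+c''=a+c\\ c<c',\,c''<a}}\mathcal B(f^{c'},f^{c''}).$$
By (T1) and descending induction, $f^c\in\mathcal N_v$ for all $c>2-a$. But $f\notin\mathcal N_v$ by (T2). Hence $a+b\le2$.

Symmetrically, if $b<1$ then $f^b$ is a function of some $\tau+v'\cdot y$ with $|v'|=1$, and ascending induction gives $a+b\geq2$.

So either $a=b=1$, or $b<1<a$ and $a+b=2$. In the second case, the $e^{2\tau}$ part of (2) gives
$$R-2\mathcal B(f^a,f^b)\in\mathcal N_v .$$
Now $\mathcal B(f^a,f^b)$ is a polynomial times $e^{2\tau}X^{av+bv'}$. So (T2) forces $av+bv'=0$, and $|a|=|b|$. This contradicts $a+b=2$ and $a>1$. ∎

Suppose that $e^{-\tau}f$ has degree $j\geq1$ as a polynomial in $\tau$. Its leading coefficient solves $B(F,F)=0$, so it equals $\alpha X^v$ with $\alpha\neq0$ and $|v|=1$. In the coordinates $(\xi,y)$, where $\xi=\tau+z$, we have
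$$f=e^\xi\sum_{i=0}^j\xi^i\phi_i(y),\qquad\phi_j=\alpha .$$
Equation (2) becomes
$$-2f_\xi f_z-|\nabla f|^2=e^{2\xi-2z}\big(E+\lambda(d+v)\cdot y-\lambda\xi+S\big). \tag{6}$$

For $0\le i<j$, the coefficient of $e^{2\xi}\xi^{j+i}$ on the left is $-2\alpha\,\partial_z\phi_i$, plus a quadratic expression in $\phi_{i+1},\dots,\phi_j$ and their derivatives. If $j\geq2$ or $\lambda=0$, all these coefficients vanish. By descending induction, every $\phi_i$ is then polynomial in $z$. In these coordinates $N_v=-\partial_z$, so $f\in\mathcal N_v$, which contradicts (T2).

Since $j=0$ is impossible when $\lambda\ne0$, we have proved the following.

**Proposition 4.** *If $\lambda=0$ and $E\neq0$, then $f=e^\tau F(y)$ with $B(F,F)=E+S$. If $\lambda\ne0$, then $j=1$.*

**Proof of Theorem D.** We have $f=e^\xi(\alpha\xi+\phi)$. The terms of (6) linear in $\xi$ give $2\alpha\phi_z=\lambda e^{-2z}$. Hence
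$$\phi=\Psi-\frac\lambda{4\alpha}e^{-2z},\qquad\Psi_z=0 .$$
The rest of (6) is equivalent to
$$-\lambda-\frac\lambda\alpha\Psi-e^{2z}|\nabla\Psi|^2=E+\lambda(d+v)\cdot y+S .$$

The term linear in $z$ must vanish. So $\langle d+v,v\rangle=0$, that is, $s(v)=-1$. Let $S_0$ be the part of $S$ with weights orthogonal to $v$. Comparing exponents in $z$ gives
$$\Psi=-\frac\alpha\lambda\big(E+\lambda+\lambda(d+v)\cdot y+S_0\big),\qquad S-S_0=-\frac{\alpha^2}{\lambda^2}X^{2v}\,|\lambda(d+v)+\nabla S_0|^2 .$$

The degree $-6$ part of the second equation gives $\nabla S_0=0$, so $S_0=0$. Since $|d+v|^2=n-1$, we obtain $S=-(n-1)\alpha^2X^{2v}$. Replacing $\alpha$ by $-\alpha$ gives (5). The computation is reversible.

The assertion about compact $G$ is proved at the end of Section 5. ∎

## 4. Proof of Theorem A

By Proposition 4, $f=e^\tau F$ with
$$B(F,F)=E+S. \tag{7}$$
Here $F=\sum F_k$ is a finite sum, and $F_k$ has degree $k$. Functions of distinct degrees are linearly independent. Degrees add under multiplication and are preserved by differentiation.

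Let $m$ and $-l$ be the largest and smallest degrees that occur in $F$. Since $E\ne0$, we have $m\geq0$.

### Step 1. The lowest term

Suppose $l\ge m+2$. Then $B(F_{-l},F_{-l})=0$, so $F_{-l}=\gamma X^p$ with $|p|=1$ and $s(p)=-l$.

If $l>m+2$, then $k-l<-2$ for every $k\le m$. For $k>-l$, the degree $k-l$ part of (7) then expresses $B(F_{-l},F_k)$ through the $B(F_i,F_j)$ with $i,j<k$. By (T1) and induction, every $e^\tau F_k$ lies in $\mathcal N_p$. This contradicts (T2).

Therefore
$$F=F^*+\gamma X^p,$$
where $F^*$ is the sum of the terms of degree $>-m-2$. The last term is either absent or has $|p|=1$ and $s(p)=-m-2$.

### Step 2. The shape of $F^*$

We show that either (N0) holds, or
$$F^*=e^zP+e^{-z}Q,\qquad z=v\cdot y,\quad |v|=1,\quad s(v)=m, \tag{8}$$
where $P$ and $Q$ have the following two properties.

* They are Laurent polynomials in $z+z_0$, for some constant $z_0$, with coefficients smooth in the other coordinates. (If negative powers occur, (8) is asserted for $z\ne-z_0$.)
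* There are constants $\alpha,\beta$ with $4\alpha\beta=E$ such that $P-\alpha$ and $Q-\beta$ are finite sums of terms of negative degree.

We use formal sums of functions of various degrees, with only finitely many terms above any given degree. These form a ring closed under differentiation. Any power series can be evaluated on a formal sum that has only negative degrees.

**Case (i): $m>0$, or $m=0$ and $E<0$.** Apply Lemma 2 to $F_m$.

* If $m>0$, then $F_m=\alpha e^z$, and we define $\beta=E/4\alpha$.
* If $m=0$, then $F_0=\alpha e^z+\beta e^{-z}$.

In both cases $s(v)=m$. Put $h(\zeta)=\alpha e^\zeta+\beta e^{-\zeta}$.

The top-degree part of $h'(z)$ vanishes nowhere, and its reciprocal has degree $-m$. So Taylor expansion lets us solve $F=h(z+\eta)$ recursively for a formal sum $\eta=\sum_{k<0}\eta_k$. Since $h^2-h'^2=E$, equation (7) becomes
$$-h'(z+\eta)^2\,\big(2\eta_z+|\nabla\eta|^2\big)=S .$$
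Hence, for $k>-2-2m$,
$$2\partial_z\eta_k=-\sum_{i+j=k}\langle\nabla\eta_i,\nabla\eta_j\rangle .$$
By descending induction, these $\eta_k$ are polynomial in $z$. They are the only $\eta_k$ that contribute to the terms of degree $>-m-2$ in $\alpha e^ze^\eta+\beta e^{-z}e^{-\eta}$. This proves (8).

**Case (ii): $m=0$ and $E>0$.** By Lemma 2, $F_0=\pm\sqrt E\cosh|x|$, where $x\in\mathbb R^\kappa$ denotes orthonormal coordinates normal to an affine subspace $L$. A function of degree $0$ is polynomial along the flow of $D$. So $D$ is tangent to $L$, and all functions of $x$ have degree $0$.

The entire function $C(\sigma)=\cosh\sqrt\sigma$ satisfies $C^2-1=4\sigma C'^2$, and $C'>0$ on $[0,\infty)$. We can therefore solve $F=\pm\sqrt E\,C(\sigma)$ recursively for a formal sum $\sigma=|x|^2+\sum_{k<0}\sigma_k$. Equation (7) becomes
$$E\,C'(\sigma)^2\,(4\sigma-|\nabla\sigma|^2)=S.$$
Hence, for $-2<k<0$,
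$$4(1-x\cdot\partial_x)\sigma_k=\sum_{\substack{i+j=k\\ i,j<0}}\langle\nabla\sigma_i,\nabla\sigma_j\rangle . \tag{9}$$

By descending induction, these $\sigma_k$ are polynomial in $x$. To see this, suppose that the right side of (9) has $x$-degree at most $N$, where $N\geq1$. Then each $x$-derivative of $\sigma_k$ of order $N+1$ is homogeneous of order $-N$ in $x$. It is continuous at $x=0$, so it vanishes.

Thus $F^*$ is a finite sum of functions $C^{(j)}(|x|^2)$ multiplied by polynomials in $x$. Moreover
$$C^{(j)}(\rho^2)=e^\rho\pi_j(1/\rho)+e^{-\rho}\pi_j(-1/\rho)$$
for certain polynomials $\pi_j$.

If $\kappa=0$, then (9) shows that these $\sigma_k$ all vanish, which gives (N0). If $\kappa=1$, taking $\rho=x=z+z_0$ gives (8).

Suppose $\kappa\ge2$, and use polar coordinates $x=\rho\omega$. Then $F^*=e^\rho P+e^{-\rho}Q$, where $P$ and $Q$ are Laurent polynomials in $\rho$ with coefficients smooth on $S^{\kappa-1}\times L$. Each of $P,Q$ is a nonzero constant plus terms of negative degree.

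Along a normal ray with direction $\omega$, the left side of (7) is a sum of Laurent polynomials times $e^{b\rho}$, with $b\in\{0,\pm2,\,p\cdot\omega\pm1\}$. The exponents on the right side are $0$ and the numbers $2w\cdot\omega$. A linear function equals $1$ only on a nowhere dense subset of $S^{\kappa-1}$. So for $\omega$ in an open dense set, the exponents on the left are distinct, and $2$, $-2$ and $p\cdot\omega+1$ do not occur on the right. Therefore
$$B(e^\rho P,e^\rho P)=B(e^{-\rho}Q,e^{-\rho}Q)=0,\qquad \gamma\big((1-p\cdot\omega)P-\partial_pP\big)=0 .$$

The degree $0$ part of the last equation gives $\gamma=0$. Next, the lowest-degree part $P_k$ of $P$ satisfies
$$2P_k\partial_\rho P_k+(\partial_\rho P_k)^2+\rho^{-2}|\nabla_\omega P_k|^2+|\nabla_LP_k|^2=0 .$$
Let $A\rho^j$ be the highest term of $P_k$ in $\rho$. The coefficient of $\rho^{2j}$ gives $\nabla_LA=0$. Hence $DA=0$ and $k=0$, so $P$ is constant. Likewise $Q$ is constant. Then $F=F_0$ and $S=0$, a contradiction. So $\kappa\geq2$ does not occur.

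### Step 3. Comparing exponents in $z$

Assume (8). If $\gamma\ne0$, then $p\neq\pm v$ because $s(p)=-m-2$. So $c=\langle p,v\rangle$ lies in $(-1,1)$. We compute
$$\begin{aligned}B(F,F)={}&-e^{2z}\big(2PP_z+|\nabla P|^2\big)+e^{-2z}\big(2QQ_z-|\nabla Q|^2\big)+2B(e^zP,e^{-z}Q)\\&+2\gamma X^{p+v}\big((1-c)P-\partial_pP\big)+2\gamma X^{p-v}\big((1+c)Q-\partial_pQ\big).\end{aligned}\tag{10}$$
The five terms are Laurent polynomials times $e^{bz}$, with the distinct exponents $b=2,-2,0,c+1,c-1$. So each term equals the corresponding part of $E+S$.

In particular, $2PP_z+|\nabla P|^2$ is independent of $z$. We claim that $P$ is too. Write $\zeta=z+z_0$.

* If the lowest term of $P$ is $A\zeta^{-j}$ with $j\geq1$, the coefficient of $\zeta^{-2j-2}$ is $j^2A^2\not\equiv0$.
* If the highest term is $A\zeta^j$ with $j\geq1$, the coefficient of $\zeta^{2j}$ gives $\nabla A=0$. The coefficient of $\zeta^{2j-1}$ is then $2jA^2\neq0$.

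Both are impossible. So $P_z=0$, and similarly $Q_z=0$.

Write $P=\alpha+P_1$ and $Q=\beta+Q_1$. Both $e^{2z}|\nabla P_1|^2$ and $e^{-2z}|\nabla Q_1|^2$ have degree $-2$. A nonzero function of negative degree has nonzero gradient. Looking at the highest and lowest degrees, we conclude that $P_1$ has degree $-1-m$ and $Q_1$ has degree $-1+m$. Either may be zero.

The third term of (10) is now
$$E+4(\alpha Q_1+\beta P_1)+4P_1Q_1-2\langle\nabla P_1,\nabla Q_1\rangle .$$
It follows that $\alpha Q_1+\beta P_1$ has degree $-2$.

Suppose $m>0$. Then $Q_1=0$, and $P_1=0$ unless $m=1$. The last term of (10) is $2\gamma\beta(1+c)X^{p-v}$, which has degree $-2-2m$. So $\gamma=0$. Since $S\neq0$, we must have $m=1$, and this is (N1).

Suppose $m=0$. Then $P_1=\alpha\Psi$ and $Q_1=-\beta\Psi$ for some $\Psi$ of degree $-1$. The degree $-3$ parts of the last two terms of (10) give
$$\gamma\big((1-c)\Psi-\partial_p\Psi\big)=0=\gamma\big((1+c)\Psi-\partial_p\Psi\big).$$
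If $\gamma\Psi\not\equiv0$, this says that $c=0$ and $\partial_p\Psi=\Psi$. This is (N2).

Finally, (10) gives the stated formulas for $S$, and the converse, in cases (N1) and (N2). In case (N0) both are immediate. ∎

## 5. Proofs of Theorem B and Corollary C

Form (N0) gives case 1. Form (N2) with $\Psi=0$ gives case 2, where $w,w'=\frac12(p\pm v)$. For the other forms we compare vertices and edges of Newton polytopes, in the spirit of [4, 7].

### Form (N1)

Comparing exponents in $z$ gives $4\beta\Psi=\sum_{w\perp v}A_wX^{2w}$, and this sum is nonzero. Let $w$ be a vertex of the convex hull of the weights in it. Then $X^{4w}$ occurs in $|\nabla\Psi|^2$, so $w'=v+2w\in\mathcal W$. Thus
$$0=\langle w,v\rangle=\sum_i\frac{w_i(w_i'-2w_i)}{d_i}.$$

All entries of weights lie in $\{-2,-1,0,1\}$. So every summand is at most $0$, and a summand with $w_i\neq0$ vanishes only if $(w_i,w_i')=(-1,-2)$. Hence $w=-e_i$ and $w'=e_j-2e_i$ for some $j$. This gives $v=e_j$ and $d_j=1$.

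All vertices are therefore of type I, and their convex hull contains no other integer points. This is case 3.

### Form (N2) with $\Psi\neq0$

Put $H=\Psi^2$ and $M=|\nabla\Psi|^2$. The first two terms of (4) equal
$$-E\big(H-\tfrac12M\big)-(\alpha^2X^{2v}+\beta^2X^{-2v})M .$$
Comparing exponents in $z$ shows that $H=\sum H_gX^{2g}$ and $M=\sum M_gX^{2g}$ are finite sums, over vectors $g\perp v$ with $s(g)=-1$. It also shows that
$$M_g\ne0\ \Rightarrow\ g\pm v\in\mathcal W,\qquad\qquad H_g\neq\tfrac12M_g\ \Rightarrow\ g\in\mathcal W. \tag{11}$$
In particular,
$$H_g\neq0\ \Rightarrow\ g\in\mathbb Z^r\ \text{ or }\ g+v\in\mathbb Z^r. \tag{12}$$
We also have the identity
$$|\nabla H|^2=4HM. \tag{13}$$
Let $\Delta$ be the convex hull of $\{g:H_g\neq0\}$.

**Vertices.** Let $g$ be a vertex of $\Delta$. Taking leading terms in (13) gives $M_g=|g|^2H_g\neq0$. So $w^\pm=g\pm v$ are weights. They satisfy $|w^\pm|^2=1+|g|^2>1$, so they are not of type I. By (11), either $g\in\mathcal W$ or $|g|^2=2$.

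If $g\in\mathcal W$, then $w^+\equiv w^-\pmod2$. So $w^+$ and $w^-$ are either of type II with the same support, or of type III with the entry $1$ in the same position. In both cases $v=e_i-e_j$, and $|v|=1$ forces $d_i=d_j=2$.

If $|g|^2=2$, then $|w^\pm|^2=3$ and $\langle w^+,w^-\rangle=1$. A weight of squared length $3$ is either of type II on three summands of dimension $1$, or equal to $e_k-2e_i$ with $(d_k,d_i)=(1,2)$. Two distinct weights of this kind have inner product $-1$ if their supports share three indices. Their inner product is even if the supports share two indices, no index, or only an index of dimension $2$. So the supports of $w^\pm$ share exactly one index $k$. It has $d_k=1$, and $w_k^+=w_k^-$.

We may permute the indices, and we may replace $(v,\alpha,\beta,\Psi)$ by $(-v,\beta,\alpha,-\Psi)$. The possibilities are then as follows, with $k$ outside the support of $v$.

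* **(V1)** $v=e_1-e_2$ and $d_1=d_2=2$. Either $g=-e_k$ or $g=e_k-e_1-e_2$.
* **(V2)** $v=e_1-\frac12(e_2+e_3)$ and $(d_1,d_2,d_3,d_k)=(2,1,1,1)$. Here $g=e_k-e_1-\frac12(e_2+e_3)$.
* **(V3)** $v=\frac12(e_1+e_2-e_3-e_4)$ and $d_1=\dots=d_4=d_k=1$. Either $g=e_k-\frac12(e_1+\dots+e_4)$, or $g=-e_k+\mu$ with $\mu=\pm\frac12(e_1-e_2)\pm\frac12(e_3-e_4)$.

The vector $v$ is the same for all vertices, so they all fall under the same item. If $\Delta$ is a point, then $\Psi=aX^g$, which is one of the entries in the table.

**Edges.** Let $[g,g']$ be an edge of $\Delta$, and let $H^\circ$ be the part of $H$ supported on it. Taking leading parts in (13) gives $|\nabla H^\circ|^2=4H^\circ M^\circ$ for some exponential sum $M^\circ$. This identity extends to complex $y$, with $\langle\,,\rangle$ extended bilinearly.

At a complex zero of $H^\circ$, the gradient is a multiple of the real vector $g-g'$, and its square is zero. So the gradient vanishes there. In other words, every zero of $H^\circ$ is multiple. A sum of two distinct exponentials has simple zeros. Hence $H_{g''}\neq0$ for some interior point $g''$ of the edge.

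By (12), the entries of $g''$ outside the support of $v$ are integers. Outside that support, each vertex equals some $\pm e_k$. So $g$ and $g'$ have the same index $k$.

Suppose $g_k=-g_k'$. Then $g''$ is the midpoint. In (V1), it equals $-\frac12(e_1+e_2)$. In (V3), both $0$ and $-\frac12$ occur among its first four entries. Either way (12) fails.

So $g_k=g'_k$. This leaves only (V3), with $g=-e_k+\mu$ and $g'=-e_k+\mu'$. In a position where $\mu$ and $\mu'$ differ, the entry of $g''$ lies in $(-\frac12,\frac12)$. By (12), $g''$ is then integral. This forces $\mu'=-\mu$ and $g''=-e_k$.

Every vertex of $\Delta$ therefore has at most one neighbour, so $\Delta$ is this segment. The function $X_k^2X^{2\mu}H$ is a quadratic polynomial in $X^{2\mu}$ with a double root, and $H\geq0$. Hence
$$H=X_k^{-2}(aX^\mu+bX^{-\mu})^2$$
with $a,b$ real. Since $\Psi$ is smooth, it equals $X_k^{-1}(aX^\mu+bX^{-\mu})$ up to one overall sign. After permuting indices, this is the function in case 8.

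**The term $\gamma X^p$.** Suppose $\gamma\neq0$. Then $c=0$, and $\frac12(p\pm v)$ are weights of squared length $\frac12$. Their difference $v$ is integral, so we are in (V1).

One of these two weights has nonzero first entry. Since $d_1=2$, it equals $-e_1$. Likewise one of them equals $-e_2$. Hence $p=-e_1-e_2$. The condition $\partial_p\Psi=\Psi$ says that $\langle p,g\rangle=1$, which selects $g=e_k-e_1-e_2$. This is case 4.

Conversely, each listed $F$ satisfies the conditions of Theorem A. This proves Theorem B. ∎

### Compact groups

For compact $G$, the formula of [6] reads
$$S=\frac12\sum_i\frac{B_i}{X_i^2}-\frac14\sum_{i,j,k}[ijk]\frac{X_k^2}{X_i^2X_j^2}.$$
Here $[ijk]\geq0$ is the sum of the squared structure constants between $\mathfrak p_i$, $\mathfrak p_j$ and $\mathfrak p_k$, and it is symmetric in its indices. The number $B_i$ is the sum of $\|\operatorname{ad}Z\|^2$ over a $Q$-orthonormal basis of $\mathfrak p_i$. Thus $B_i\ge\sum_{j,k}[ijk]$.

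The coefficient of $X_i^{-2}$ in $S$ is
$$\tfrac12B_i-\tfrac14[iii]-\tfrac12\sum_{j\neq i}[ijj]\ \geq\ \tfrac12\sum_{j\ne k}[ijk].$$
This gives two properties, valid for any $K$.

* **(P1)** If some weight has negative $i$-th entry, then $-e_i\in\mathcal W$ and $A_{-e_i}>0$.
* **(P2)** If one type II weight occurs, then so do the other two with the same support.

**Proof of Corollary C.** In case 1, (P1) forces $w$ to be of type I.

In case 2, suppose that $w$ is not of type I, and choose $i$ with $w_i<0$. Then (P1) gives $w'=-e_i$, which is not orthogonal to $w$. So both weights are of type I. In cases 1 and 2, the length conditions now give the stated dimensions.

In case 3, we have $[1ii]>0$ for $2\le i\le k$. A generator of $\mathfrak p_1$ thus induces a nonzero skew endomorphism of $\mathfrak p_i$. Its kernel is $K$-invariant, hence zero. So $d_i$ is even.

In cases 4–8 with $\gamma=0$, the weight $g-v$ has a negative entry at some index $i$ in the support of $v$. By (4), $-e_i$ is not a weight. This contradicts (P1).

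In case 4 with $d_3>1$, we have $|g|^2=1+1/d_3\neq2$. So $e_3-e_1-e_2$ is a weight, while $e_1-e_2-e_3$ is not. This contradicts (P2). ∎

By (P1), $S$ is never a single exponential with negative coefficient. This proves the last assertion of Theorem D.

## 6. Examples and sharpness

### New steady superpotentials

The following noncompact orbits realise cases that do not occur in [7].

* **Case 1.** A generalised Heisenberg group with centre of dimension $d_1$ and complement of dimension $d_2$ has $\mathcal W=\{e_1-2e_2\}$. For $(d_1,d_2)=(8,32)$, we get $|w|^2=\frac18+\frac4{32}=\frac14$.
* **Case 2.** Take the product of $S^3$ with the quaternionic Heisenberg group having $(d_1,d_2)=(3,12)$. The two weights are orthogonal, with squared lengths $\frac13$ and $\frac23$. Here $E<0$. Replacing $S^3$ by hyperbolic $3$-space gives $E>0$.
* **Case 7.** Here
$$S=-2a^2X_5^2\Big(\frac{\beta^2}{X_1^2X_2^2}+\frac{\alpha^2}{X_3^2X_4^2}\Big).$$
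This is the scalar curvature of the five-dimensional Heisenberg group, with all five metric coefficients independent.
* **Case 8.** With $\alpha=\beta$ and $a=b=1/(2\alpha)$,
$$S=-\frac1{2X_5^2}\Big[\Big(\frac{X_1}{X_4}+\frac{X_4}{X_1}\Big)^2+\Big(\frac{X_2}{X_3}+\frac{X_3}{X_2}\Big)^2\Big].$$
This is the scalar curvature of the group $\mathbb R\ltimes\mathbb R^4$ in which $\operatorname{ad}Z_5$ interchanges $Z_1$ with $Z_4$ and $Z_2$ with $Z_3$.

### A non-steady superpotential in dimension ten

Let $\mathfrak n=\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$, with each summand equal to $\mathbb R^3$. Let the only nonzero bracket be the cross product $\mathfrak p_2\times\mathfrak p_3\to\mathfrak p_1$, and let $N$ be the simply connected group.

The summands are irreducible and pairwise inequivalent under the group of automorphisms $K=SO(3)\times\mathbb Z_2^2$. So the off-diagonal soliton equations hold automatically. We have
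$$S=-3X^{2v},\qquad v=(1,-1,-1),\qquad |v|=1 .$$
Hence (5), with $\alpha^2=3/8$, is a superpotential for every $\lambda\ne0$.

Its first-order system contains a complete soliton. Take $\lambda=-1$, $E=0$ and $\alpha<0$, and put $\chi=-\alpha X^v>0$. Then (3) reduces to
$$\dot\chi=\chi^2u+\frac14,\qquad\dot u=8\chi-\frac1{2\chi},$$
and the $y_i$ are recovered by integration.

The point $(\chi,u)=(\frac14,-4)$ is a saddle, with eigenvalues $-1\pm\sqrt2$. One unstable branch starts with $\dot\chi<0$ and $\dot u<0$. These signs persist, because the off-diagonal entries of the Jacobian are positive. Along this branch,
$$0<-\dot u<\frac1{2\chi}<\sqrt{-u}.$$
So the solution exists for all $t\in\mathbb R$, and it defines a complete expanding soliton on $\mathbb R\times N$. The soliton is not Einstein, because $\ddot u$ is negative and tends to $0$ as $t\to-\infty$.

Complete expanders on such manifolds were constructed by Thompson [5]. What is new here is the superpotential and the resulting reduction to a planar system.

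### Finite type cannot be weakened to $u$-finite in Theorem A

For the Bryant soliton $dt^2+e^{2y}g_{S^n}$ with $n\geq2$, the function $y$ maps $(0,\infty)$ diffeomorphically onto $\mathbb R$. Regard $F=\dot\tau$ as a function of $y$. The equation $\ddot\tau=-n\dot y^2$ gives $F'=-n\dot y$. The conservation law $\dot\tau^2-n\dot y^2=E+S$, in which $E>0$, is then exactly (7).

So $e^\tau F$ is a smooth $u$-finite superpotential for every $n\geq2$. By Corollary C, it is not of finite type unless $n=4$.
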